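\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Dom}{\operatorname{Dom}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\fin}{\hfill$\rule{5pt}{5pt}$\par\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf A short proof of the anticipating It\^o formula\\[2mm]
for L\'evy processes}\\[6mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a new proof of the It\^o formula of Al\`os, Le\'on and Vives
\cite{ALV}, in which the noise is a L\'evy process and the coefficients need
only be differentiable in future directions. We expand the increments of
$F(Y)$ to first order along a segment, multiply by a bounded test variable,
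and integrate by parts once. This one computation produces the Brownian terms
and the jump terms together, and the Mecke formula puts the latter in pathwise
form. No earlier It\^o formula, adapted or anticipating, is used.
\end{abstract}

\section{Introduction}

When the coefficients of an It\^o process $Y$ are not adapted, the change of
variable formula acquires a term that measures how $Y$ depends on the noise
immediately ahead of it. Nualart and Pardoux \cite{NP} proved such a formula
for Skorohod integrals on the Wiener space. Al\`os and Nualart \cite{AN}
showed that it is enough to differentiate the coefficients in future
directions, so that adapted coefficients are covered as well. The standard
argument on the Wiener space (see \cite[Section 3.2]{Nul}) relies on a second
order Taylor expansion and on the quadratic variation of the Skorohod integral.

For pure jump L\'evy processes, Di Nunno et al.\ \cite{DMOP} obtained an
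anticipating formula by way of forward integrals. Other formulas for noises
with jumps are due to Peccati and Tudor \cite{PT} and to Trauthwein \cite{Tr}.
The result that concerns us is Theorem 3.1 of Al\`os, Le\'on and Vives
\cite{ALV} (see also the survey \cite{Viv}). It allows a Brownian part and
jumps at the same time, under hypotheses of the type introduced in \cite{AN}.
Its proof removes the small jumps, repeats the argument of \cite{AN} between
consecutive jump times, converts the pathwise integrals into divergences
through Riemann sums in time and jump size, and finally restores the small
jumps term by term.

Our aim is to prove that theorem directly. Suppose for a moment that
$Y_t=\delta(1_{[0,t]}w)$, where $\delta$ is the divergence of the L\'evy
process and $D$ is its gradient. For a bounded test variable $G$ and
$V_\theta=(1-\theta)Y_r+\theta Y_{r'}$, the fundamental theorem of calculus
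and duality give the exact identity
\[
E\big[G(F(Y_{r'})-F(Y_r))\big]
=\int_0^1E\big\langle 1_{(r,r']}w,\;D\big(GF'(V_\theta)\big)\big\rangle\,d\theta .
\]
On a short interval, $DV_\theta$ is close to $D^-Y+\theta w$, where $D^-Y$ is
the future derivative of $Y$ on the diagonal. In the Brownian direction, the
integral in $\theta$ supplies the factor $\frac12$ of the It\^o correction. In
a jump direction, it supplies the increment of $F$ across the jump. There is no
Taylor remainder to estimate and no quadratic variation to compute. We do not
cut the time interval at the jumps, and we do not need the formula on the
Wiener space. The nonlinear terms pass to the limit by one elementary
continuity property, (\ref{cont}) below.

The ingredients have precedents. Linear interpolation of the noise goes back to
Wong and Zakai \cite{WZ}. It\^o formulas for Volterra-type processes have been
proved by testing against a class of random variables, for instance by
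Decreusefond \cite{Dec} and by Bender and Marquardt \cite{BM}. Duality followed
by the chain rule is also the basic step of the Malliavin--Stein method (see
Peccati et al.\ \cite{PSTU}). Relating pathwise integrals to divergences by
adding a jump is classical (see Picard \cite{Pic}). Finally, the estimate
(\ref{AN}), its short proof, and the expression for $D^-Y$ come from
\cite{AN,ALV}. We include their proofs, so that only the basic rules of the
Malliavin calculus and the Mecke formula are quoted.

Section \ref{sec:2} lists these rules and proves two lemmas on future
derivatives. Section \ref{sec:3} contains the It\^o formula and its proof.

\section{Preliminaries}\label{sec:2}

Fix $T>0$ and a L\'evy process $X$ on $[0,T]$ with triplet
$(\gamma,\sigma^2,\nu)$ such that $c=\sigma^2+\int y^2d\nu(y)\in(0,\infty)$.
Let $\sigma W$ be its Brownian part, $J$ its jump measure, and
$d\widetilde J=dJ-ds\,d\nu$. Put $A_t=[0,t]\times\R$. Points of $A_T$ are
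always written $z=(s,y)$ and $z'=(r,x)$. With $\epsilon_a$ denoting the unit
mass at $a$, we equip $A_T$ with the finite measure
\[
d\mu(s,y)=\sigma^2ds\,d\epsilon_0(y)+y^2ds\,d\nu(y).
\]
The norm of $L^2(P\otimes\mu)$ is $\|\cdot\|$. A function of time alone, such
as $1_{[0,t]}$, is regarded as a function on $A_T$ that is constant in the
second variable. Conditions on vectors are meant componentwise, and $C$ is a
constant that may change from line to line.

\subsection{Canonical L\'evy space}

We work on the canonical space (see \cite{SUV}), where random variables are
functions of $\omega=(\sigma W,J)$. Let $\omega_z=(\sigma W,J+\epsilon_z)$ if
$y\ne0$, and $\omega_z=\omega$ if $y=0$. For a measurable random field $U$, and
in particular for a random variable, set
\[
U^+(z,\omega)=U(z,\omega_z).
\]
The Mecke formula \cite[Theorem 4.1]{LP}, applied conditionally on $W$, states
that
\begin{equation}\label{mecke}
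E\int U\,dJ=E\int U^+ds\,d\nu=E\int_{\{y\neq0\}}y^{-2}\,U^+d\mu
\end{equation}
if $U\ge0$ or $E\int|U|dJ<\infty$. In particular, an event of probability one
contains $\omega_z$ for almost all $(\omega,z)$. Recall also that
$\int g(y)\,dJ\in L^2(\Omega)$ for $g\in L^1(\nu)\cap L^2(\nu)$.

\subsection{The annihilation and creation operators}

For a $C^1$ map $\phi$ between Euclidean spaces with $|\phi'|\le L$, define
\[
Q_y\phi(a,\zeta)=\frac{\phi(a+y\zeta)-\phi(a)}{y}\quad(y\ne0),
\qquad Q_0\phi(a,\zeta)=\phi'(a)\zeta .
\]
This is continuous in $a$, $L$-Lipschitz in $\zeta$, and bounded by $L|\zeta|$.
Hence, for functions $y,a_k,\zeta_k$ on any finite measure space,
\begin{equation}\label{cont}
a_k\to a,\ \ \zeta_k\to\zeta\ \text{ in }L^2
\quad\Longrightarrow\quad
Q_y\phi(a_k,\zeta_k)\to Q_y\phi(a,\zeta)\ \text{ in }L^2 .
\end{equation}
Indeed, replacing $\zeta_k$ by $\zeta$ costs at most $L|\zeta_k-\zeta|$, and
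then dominated convergence applies.

Let $D:\DD^{1,2}\subset L^2(\Omega)\to L^2(P\otimes\mu)$ be the annihilation
operator of the chaos expansion of $X$, that is, the closed operator with
$D_zI_k(f)=kI_{k-1}(f(z,\cdot))$ for symmetric $f\in L^2(\mu^{\otimes k})$.
Its adjoint is the creation operator $\delta$. We write $\DD^{2,2}$ for the
domain of $D^2$, $\LL^{k,2}=L^2(\mu;\DD^{k,2})$, and
$\|U\|_{1,2}^2=\|U\|^2+\int\|D_zU\|^2d\mu(z)$. We use three standard facts.

\medskip\noindent
{\bf (M1)} The bounded elements of $\DD^{1,2}$ are dense in $\DD^{1,2}$. For a
vector $V\in\DD^{1,2}$ and $\phi$ as above, $\phi(V)\in\DD^{1,2}$ and, almost
everywhere,
\[
V^+(z)=V+yD_zV,\qquad D_z\phi(V)=Q_y\phi(V,D_zV).
\]
Consequently $D(GV)=V\,DG+G^+DV$ for bounded $G,V\in\DD^{1,2}$.

\medskip\noindent
{\bf (M2)} If $w\in\LL^{1,2}$, then $w\in\Dom\delta$ and
\[
E[\delta(w)^2]=\|w\|^2+E\iint D_zw(z')\,D_{z'}w(z)\,d\mu(z')d\mu(z)
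\le\|w\|_{1,2}^2 .
\]
If $w\in\LL^{2,2}$, then $\delta(w)\in\DD^{1,2}$ and
$D_z\delta(w)=w(z)+\delta(D_zw)$.

\medskip\noindent
{\bf (M3)} For $\sigma>0$, the Skorohod integral with respect to $W$ satisfies
$\sigma\int_0^Tu\,dW=\delta(u1_{\{y=0\}})$, each side being defined when the
other is. (For $\sigma=0$, all Brownian terms below are absent.)

\medskip
For (M2) and (M3), see \cite{NV} and \cite[Section 6]{SUV}. For (M1), see
\cite{SUV} and \cite{GL}. By \cite[Sections 3 and 4]{GL}, the variables
$f(X_{t_1},\dots,X_{t_k})$ with $f\in C_c^\infty$ are dense in $\DD^{1,2}$ and
have gradient $Q_yf\big((X_{t_j})_j,(1_{[0,t_j]}(s))_j\big)$. The identities of
(M1) are immediate for these variables and smooth $\phi$, and they extend by
mollification, (\ref{mecke}) and (\ref{cont}).

\subsection{Sobolev spaces}

Let $\LL^{1,2,f}$ and $\LL_F$ be the closures of $\LL^{1,2}$ and $\LL^{2,2}$,
respectively, for the norms
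\begin{align*}
\|U\|_{1,2,f}^2&=\|U\|^2+E\iint_{\{s\ge r\}}|D_zU(z')|^2d\mu(z)d\mu(z'),\\
\|U\|_F^2&=\|U\|_{1,2,f}^2+E\iiint_{\{s_1\vee s_2\ge r\}}
|D_{z_1}D_{z_2}U(z')|^2d\mu(z_1)d\mu(z_2)d\mu(z').
\end{align*}
The spaces of \cite{ALV} are closures of a class of simple fields in
$\LL^{2,2}$, so they are contained in these. For $U\in\LL^{1,2,f}$, the future
derivative $D_zU(z')$, $s\ge r$, is defined as a limit in $L^2$; by duality it
is determined by $U$. Multiplication by a bounded deterministic function
preserves each of these spaces, and $g_kU\to0$ there if $g_k\to0$ boundedly
and pointwise.

Let $B$ be one of the sets $\R$, $B_1=\{|y|>1\}$, $B_2=\{0<|y|\le1\}$, and put
\[
R_h(z)=\{(r,x)\in[0,T]\times B:\ s-h\le r<s,\ y\le x\le y+h\}.
\]
We say that $U\in\LL^{1,2,f}$ has the \emph{trace} $D^-U\in L^2(P\otimes\mu)$
\emph{on} $B$ if
\begin{equation}\label{trace}
\lim_{h\downarrow0}\int_{[0,T]\times B}\ \esssup_{z'\in R_h(z)}
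E|D_zU(z')-D^-U(z)|^2\,d\mu(z)=0 .
\end{equation}
For $B=\R$ this defines the space $\LL^{1,2,f}_-$ of \cite{ALV}; we take the
essential supremum because $D_zU(z')$ is defined only almost everywhere. A
trace on $\R$ is also a trace on $B_1$ and on $B_2$. For any finite measure $m$
on the line, $m$-almost every $y$ satisfies $m([y,y+h])>0$ for all $h>0$. Thus
$\mu(R_h(z))>0$ for almost all $z\in[0,T]\times B$ and all $h>0$, and the trace
on $B$ is unique there.

\begin{lemma}\label{L1}
Let $Y_0\in\DD^{1,2}$, $w\in\LL_F$ and $b\in\LL^{1,2,f}$. Then the process
\begin{equation}\label{Y}
Y_t=Y_0+\delta(1_{[0,t]}w)+\int_{A_t}b\,d\mu
\end{equation}
is well defined, is continuous in $L^2(\Omega)$, belongs to $\LL^{1,2,f}_-$,
and satisfies
\begin{equation}\label{stab}
\sup_tE|Y_t|^2+\|D^-Y\|^2\le
C\big(E|Y_0|^2+\|DY_0\|^2+\|w\|_F^2+\|b\|_{1,2,f}^2\big).
\end{equation}
\end{lemma}

\noindent{\bf Proof.}
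Call $(w,b)$ \emph{regular} if $w\in\LL^{2,2}$ and $b\in\LL^{1,2}$, and assume
this at first. Put $w^z=1_{[0,s]}D_zw$ and $b^z=1_{[0,s]}D_zb$. By the
definition of the norms,
\begin{equation}\label{fut}
\|w\|^2+\int\|w^z\|_{1,2}^2\,d\mu(z)\le\|w\|_F^2,\qquad
\int\|b^z\|^2d\mu(z)\le\|b\|_{1,2,f}^2 .
\end{equation}
The double integral in (M2) is twice the integral over $\{r\le s\}$. So duality
and (M2) give
\begin{equation}\label{AN}
\begin{split}
E[\delta(w)^2]&=\|w\|^2+2\int E[w(z)\delta(w^z)]\,d\mu(z)\\
&\le2\|w\|^2+\int\|w^z\|_{1,2}^2\,d\mu(z)\le2\|w\|_F^2 .
\end{split}
\end{equation}
Again by (M2), $Y\in\LL^{1,2}$ and
\begin{equation}\label{DY}
D_zY_r=1_{\{s\le r\}}w(z)+K_r(z),\qquad
K_r(z)=D_zY_0+\delta(1_{[0,r]}D_zw)+\int_{A_r}D_zb\,d\mu ,
\end{equation}
where, for $r\le r'$,
\begin{equation}\label{K}
E|K_{r'}(z)-K_r(z)|^2\le
C\big(\|1_{(r,r']}D_zw\|_{1,2}^2+\|1_{(r,r']}D_zb\|^2\big).
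\end{equation}

Now let $(w,b)$ be general. Since $\delta$ is closed, the bound
$E[\delta(w)^2]\le2\|w\|_F^2$ extends to $\LL_F$. Hence $Y$ is well defined,
continuous in $L^2(\Omega)$, and bounded as in (\ref{stab}). When
$r\le r'\le s$, only $w^z$ and $b^z$ enter $K_r(z)$ and (\ref{K}), and by
(\ref{fut}) these fields are still defined, by continuity. In this range
$K_r(z)$ therefore makes sense and satisfies (\ref{K}). As $K_0(z)=D_zY_0$, the
quantity $\int\sup_{r\le s}E|K_r(z)|^2d\mu(z)$ is at most the right-hand side
of (\ref{stab}). Approximating by regular pairs, we conclude that
$Y\in\LL^{1,2,f}$ and $D_zY_r=K_r(z)$ for $r<s$. Finally, (\ref{K}),
(\ref{fut}) and dominated convergence give (\ref{trace}) with
$D^-Y(z)=K_s(z)$. \fin

The field $U^+$ depends on the version of $U$. The next lemma identifies it for
left-continuous versions. We call $U$ \emph{left-continuous on} $B$ if, outside
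one null set, $U(z')\to U(z)$ whenever $z'\to z$ in $(0,T]\times B$ with $r<s$.

\begin{lemma}\label{L2}
Let $B$ be $B_1$ or $B_2$. Suppose that the vector field $U\in\LL^{1,2,f}$ is
left-continuous on $B$ and has a trace on $B$. Then:
\begin{itemize}
\item[i)] $U^+=U+yD^-U$ almost everywhere on $\Omega\times[0,T]\times B$.
\item[ii)] If $\phi$ is $C^1$ with $|\phi'|\le L$, then $\phi(U)\in\LL^{1,2,f}$,
and it has the trace $Q_y\phi(U,D^-U)$ on $B$.
\end{itemize}
\end{lemma}

\noindent{\bf Proof.}
Approximate $U$ by elements of $\LL^{1,2}$. From (M1), the remark on null sets
after (\ref{mecke}), and (\ref{cont}), we get $\phi(U)\in\LL^{1,2,f}$ and, for
almost all $(\omega,z,z')$ with $r<s$,
\begin{equation}\label{shift}
U(z',\omega_z)=U(z',\omega)+yD_zU(z'),\qquad
D_z\phi(U(z'))=Q_y\phi\big(U(z'),D_zU(z')\big).
\end{equation}
The supremum in (\ref{trace}) is monotone in $h$, so it tends to $0$ for almost
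all $z$. For almost all $z$ we can thus choose $z'_k\in R_{1/k}(z)$ at which
the first identity holds almost surely and such that $D_zU(z'_k)\to D^-U(z)$ in
$L^2(\Omega)$. Left-continuity holds almost surely at both $\omega$ and
$\omega_z$, so letting $k\to\infty$ proves i).

By the second identity, $|D_z\phi(U(z'))-Q_y\phi(U(z),D^-U(z))|$ is at most
\[
L|D_zU(z')-D^-U(z)|+\big|Q_y\phi(U(z'),D^-U(z))-Q_y\phi(U(z),D^-U(z))\big| .
\]
The first term is controlled by (\ref{trace}). The second is at most
$2L|D^-U(z)|$ and tends to $0$ for $z'\in R_h(z)$ as $h\downarrow0$. Dominated
convergence gives ii). \fin

\section{The It\^o formula}\label{sec:3}

Consider the $\R^n$-valued process with components
\begin{align*}
Y^{(i)}_t={}&Y^{(i)}_0+\sigma\int_0^tu_i(s)\,dW_s+\int_0^t\beta_i(s)\,ds\\
&+\int_{(0,t]\times B_1}v_{i1}(s-,y)\,y\,dJ(s,y)
+\int_{(0,t]\times B_2}v_{i2}(s-,y)\,y\,d\widetilde J(s,y).
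\end{align*}
The Brownian integral is a Skorohod integral, and the last two are pathwise
integrals. For some constant $M$ and every $i$, we assume the following.
\begin{itemize}
\item[(H1)] $Y_0^{(i)}\in\DD^{1,2}$.
\item[(H2)] $u_i\in\LL_F$, $\int_0^Tu_i(s)^2ds\le M$ almost surely, and
$\int_0^\cdot u_i\,dW$ has continuous paths.
\item[(H3)] $\beta_i\in\LL^{1,2,f}$.
\item[(H4)] Almost surely, at every $(s,y)\in(0,T]\times B_1$, the limit
$v_{i1}(s-,y)$ of $v_{i1}(r,x)$ as $r\uparrow s$ and $x\to y$ in $B_1$ exists
and is bounded by $M$. The field $v_{i1}(\cdot-,\cdot)$ is in $\LL_F$, it has a
trace $D^-v_{i1}$ on $B_1$, and $1_{B_1}yD^-v_{i1}\in\LL_F$.
\item[(H5)] The same holds for $v_{i2}$ on $B_2$, and
$1_{B_2}D^-v_{i2}\in\LL^{1,2,f}$. The pathwise integral with respect to
$\widetilde J$ exists: as in the L\'evy--It\^o decomposition, it is the almost
sure limit, uniformly in $t$, of the integrals over
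$\{\varepsilon<|y|\le1\}$ as $\varepsilon\downarrow0$.
\end{itemize}
Let $v$ be the vector field with components $v_{ik}(s-,y)$ for $y\in B_k$, and
$v=0$ for $y=0$. It is left-continuous and has a trace on each $B_k$. The
process $Y$ is c\`adl\`ag, and
\begin{equation}\label{jumps}
\Delta Y_s=v(s,\Delta X_s)\Delta X_s .
\end{equation}
Repeated indices are summed throughout, and we set
\[
p(s,y)=\partial_iF(Y_{s-})\,v_{i2}(s-,y)\,1_{B_2}(y).
\]

\begin{theorem}\label{T1}
Suppose that (H1)--(H5) hold and that $F\in C^2(\R^n)$ has bounded first and
second derivatives. Then $Y\in\LL^{1,2,f}_-$, and $p$ has a trace on $B_2$. For
each $t\in[0,T]$, the field
\[
q_t(s,y)=\Big(\partial_iF(Y_{s-})u_i(s)1_{\{y=0\}}
+\big(p+yD^-p\big)(s,y)1_{B_2}(y)\Big)1_{[0,t]}(s)
\]
belongs to $\Dom\delta$ and, almost surely,
\begin{align*}
F(Y_t)-F(Y_0)={}&\delta(q_t)
+\frac{\sigma^2}{2}\int_0^t\partial_i\partial_jF(Y_s)u_i(s)u_j(s)\,ds
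+\int_0^t\partial_iF(Y_s)\beta_i(s)\,ds\\
&+\sigma^2\int_0^t\partial_i\partial_jF(Y_s)\,D^-Y^{(j)}(s,0)\,u_i(s)\,ds
+\int_{[0,t]\times B_2}D^-p\,d\mu\\
&+\sum_{s\le t}\big(F(Y_{s-}+\Delta Y_s)-F(Y_{s-})
-p(s,\Delta X_s)\Delta X_s\big)1_{\{0<|\Delta X_s|\le1\}}\\
&+\sum_{s\le t}\big(F(Y_{s-}+\Delta Y_s)-F(Y_{s-})\big)1_{\{|\Delta X_s|>1\}} .
\end{align*}
\end{theorem}

\noindent{\bf Remarks.}
\begin{itemize}
\item[i)] This contains \cite[Theorem 3.1]{ALV}, where the drift $\beta_i$ is
called $\sigma^{(i)}$. The formula is written there without factors $\sigma$,
which by (M3) corresponds to the normalization $\sigma=1$. The bound on
$\int_0^T\beta_i^2ds$ assumed there is not needed.
\item[ii)] The mode of convergence of the pathwise integral is left implicit in
\cite{ALV}. We use only convergence in probability for each $t$, together with
c\`adl\`ag paths satisfying (\ref{jumps}), on which \cite{ALV} relies as well.
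\end{itemize}

\noindent{\bf Proof.}
Fix $t$ and a bounded $G\in\DD^{1,2}$. By (M1), for every vector
$V\in\DD^{1,2}$ we have $D_z(G\nabla F(V))=\Phi_z(V,D_zV)$, where
\[
\Phi_z(a,\zeta)=D_zG\,\nabla F(a)+G^+(z)\,Q_y\nabla F(a,\zeta).
\]
Since $G^+$ and $\nabla F$ are bounded, $\Phi$ inherits the continuity property
(\ref{cont}). In the first two steps we show that every process of the form
(\ref{Y}) satisfies
\begin{equation}\label{weak}
E\big[G(F(Y_t)-F(Y_0))\big]=E\int_{A_t}\int_0^1
\Big(G\nabla F(Y_s)\cdot b+w\cdot\Phi_z\big(Y_s,D^-Y+\theta w\big)\Big)
d\theta\,d\mu ,
\end{equation}
with $b$, $w$ and $D^-Y$ evaluated at $z=(s,y)$. The other steps read the
theorem off this identity.

\medskip\noindent
{\bf Step 1.} Let $(w,b)$ be regular. Put $t_k=kt/m$ and, for
$s\in(t_{k-1},t_k]$,
\[
V_m=V_m(s,\theta)=(1-\theta)Y_{t_{k-1}}+\theta Y_{t_k}.
\]
The fundamental theorem of calculus gives
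\[
F(Y_{t_k})-F(Y_{t_{k-1}})=\int_0^1\nabla F(V_m(t_k,\theta))\cdot
\Big(\delta(1_{(t_{k-1},t_k]}w)+\int1_{(t_{k-1},t_k]}b\,d\mu\Big)d\theta .
\]
Multiply by $G$, take expectations, use the duality between $\delta$ and $D$,
and sum over $k$:
\begin{equation}\label{exact}
E\big[G(F(Y_t)-F(Y_0))\big]=E\int_{A_t}\int_0^1
\Big(G\nabla F(V_m)\cdot b+w\cdot\Phi_z(V_m,D_zV_m)\Big)d\theta\,d\mu .
\end{equation}
By (\ref{DY}), for $s\in(t_{k-1},t_k]$,
\[
D_zV_m=\theta w(z)+(1-\theta)K_{t_{k-1}}(z)+\theta K_{t_k}(z).
\]
By (\ref{K}) and dominated convergence, this tends to
$\theta w(z)+K_s(z)=\theta w(z)+D^-Y(z)$ in $L^2(P\otimes\mu\otimes d\theta)$ as
$m\to\infty$. Also $V_m\to Y$ in that space, because $Y$ is continuous in
$L^2(\Omega)$. Hence (\ref{cont}) turns (\ref{exact}) into (\ref{weak}).

\medskip\noindent
{\bf Step 2.} For general $(w,b)\in\LL_F\times\LL^{1,2,f}$, take regular pairs
converging to it. By (\ref{stab}), the corresponding processes $Y^k$ satisfy
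$\sup_sE|Y^k_s-Y_s|^2\to0$ and $\|D^-Y^k-D^-Y\|\to0$. So (\ref{weak}) passes to
the limit, again by (\ref{cont}).

\medskip\noindent
{\bf Step 3.} We check that the process of the theorem has the form (\ref{Y}),
with
\[
w=u1_{\{y=0\}}+(v+yD^-v)1_{\{y\ne0\}},\qquad
b=\frac{\beta}{c}+\frac{w-v1_{B_2}}{y}\,1_{\{y\ne0\}} .
\]
The last quotient equals $w/y$ on $B_1$ and $D^-v$ on $B_2$. Thus (H2)--(H5)
give $w\in\LL_F$ and $b\in\LL^{1,2,f}$. By Lemma \ref{L2}, $v^+=w$ for $y\ne0$.
For $A=[0,t]\times\{|y|>\varepsilon\}$, formula (\ref{mecke}) and (M1) then
yield
\[
E\Big[G\int_Avy\,d\widetilde J\Big]=E\int_A\frac{G^+w-Gv}{y}\,d\mu
=E\int_A\big(w\,D_zG+G\,D^-v\big)d\mu .
\]
As $G$ is arbitrary, $\int_Avy\,d\widetilde J=\delta(1_Aw)+\int_AD^-v\,d\mu$.
Let $\varepsilon\downarrow0$, using (\ref{AN}). Adding $Y_0$, the Brownian
integral, the drift, and the compensator
$\int_{[0,t]\times B_1}y^{-1}v\,d\mu$ of the large jumps, we obtain (\ref{Y}).

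Therefore $Y\in\LL^{1,2,f}_-$ and (\ref{weak}) holds. The left-continuous
process $Y_-=(Y_{s-})$ equals $Y$ almost everywhere, so it has the same trace.
Moreover $p=\phi(v1_{B_2},Y_-)$ with $\phi(a,a')=\chi(a)\cdot\nabla F(a')$,
where $\chi\in C^1_c(\R^n;\R^n)$ is the identity on $[-M,M]^n$. By Lemma
\ref{L2}, $p$ has a trace on $B_2$, which we extend by $0$. For $y\ne0$, the
same lemma gives
\begin{equation}\label{plus}
v^+=w,\qquad Y_-^+=Y_-+yD^-Y,\qquad p^+=p+yD^-p .
\end{equation}

\medskip\noindent
{\bf Step 4.} We carry out the integration in $\theta$ in (\ref{weak}). The
summand $\beta/c$ of $b$ contributes
$E[G\int_0^t\nabla F(Y_s)\cdot\beta(s)\,ds]$, and we leave it aside. For $y=0$
the result is
\begin{equation}\label{zero}
\partial_iF(Y_s)u_i\,D_zG
+G\,\partial_i\partial_jF(Y_s)\,u_i\big(D^-Y^{(j)}+\tfrac12u_j\big).
\end{equation}
For $y\ne0$ we have $y\Phi_z(a,\zeta)=G^+\nabla F(a+y\zeta)-G\nabla F(a)$. Set
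\[
\Lambda(z)=F(Y_{s-}+yv(z))-F(Y_{s-}),\qquad H=\Lambda-yp .
\]
By the definition of $b$ and (\ref{plus}), the result for $y\neq0$ is
\begin{align}
\frac{G^+}{y}\int_0^1v^+\cdot\nabla F(Y_-^++\theta yv^+)\,d\theta-\frac{Gp}{y}
&=\frac{(G\Lambda)^+}{y^2}-\frac{Gp}{y}\label{first}\\
&=\frac{(GH)^+}{y^2}+p^+D_zG+G\,D^-p .\label{second}
\end{align}
The last equality uses $G^+p^+-Gp=y(p^+D_zG+G\,D^-p)$.

Since $v$, $\nabla F$ and $\nabla^2F$ are bounded, $|H|\le C(y^2\wedge|y|)$, a
function in $L^1(\nu)\cap L^2(\nu)$. Hence $S=\int_{A_t}H\,dJ$ converges
absolutely and belongs to $L^2(\Omega)$. By (\ref{jumps}), $S$ is the total of
the two sums in the theorem. By (\ref{mecke}), the first term of (\ref{second})
contributes $E[GS]$ to (\ref{weak}).

\medskip\noindent
{\bf Step 5.} Let $\Xi$ be $F(Y_t)-F(Y_0)$ minus all the terms on the right-hand
side of the asserted formula except $\delta(q_t)$. Substituting (\ref{zero})
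and (\ref{second}) in (\ref{weak}) gives
\begin{equation}\label{dual}
E[G\,\Xi]=E\int q_t(z)\,D_zG\,d\mu(z).
\end{equation}
We have $q_t\in L^2(P\otimes\mu)$. We also have $\Xi\in L^2(\Omega)$: by (H2),
the integral containing $u_iu_j$ is bounded and the one containing $D^-Y$ is at
most $C(\int|D^-Y|^2d\mu)^{1/2}$, while the other terms are square integrable
because $Y_t-Y_0$, $\beta$, $D^-p$ and $S$ are. By density, (\ref{dual}) holds
for all $G\in\DD^{1,2}$. This says that $q_t\in\Dom\delta$ and
$\delta(q_t)=\Xi$. \fin

The same computation gives the version for jumps of finite variation
\cite[Theorem 3.2]{ALV}.

\begin{theorem}\label{T2}
In the setting of Theorem \ref{T1}, suppose also that $\int|y|\,d\nu(y)<\infty$.
Then, for each $t\in[0,T]$, almost surely,
\begin{align*}
F(Y_t)-F(Y_0)={}&\sigma\int_0^t\partial_iF(Y_s)u_i(s)\,dW_s
+\int_0^t\partial_iF(Y_s)\beta_i(s)\,ds\\
&+\sigma^2\int_0^t\partial_i\partial_jF(Y_s)\,u_i(s)
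\big(D^-Y^{(j)}(s,0)+\tfrac12u_j(s)\big)ds\\
&-\int_0^t\int_{B_2}p(s,y)\,y\,d\nu(y)\,ds
+\sum_{s\le t}\big(F(Y_{s-}+\Delta Y_s)-F(Y_{s-})\big).
\end{align*}
\end{theorem}

\noindent{\bf Proof.}
Now $|\Lambda|+|yp|\le C|y|\in L^1(\nu)\cap L^2(\nu)$, so the two terms on the
right of (\ref{first}) are separately integrable. By (\ref{mecke}), they
contribute to (\ref{weak}) the expectation of $G$ times the last line of the
formula, and that line is square integrable. Repeat Step 5 with
$q_t1_{\{y=0\}}$ in place of $q_t$, and use (M3). \fin

\begin{thebibliography}{99}

\bibitem{ALV} E. Al\`os, J. A. Le\'on and J. Vives, An anticipating It\^o
formula for L\'evy processes, arXiv:0808.0035 (2008).

\bibitem{AN} E. Al\`os and D. Nualart, An extension of It\^o's formula for
anticipating processes, {\it J. Theoret. Probab.} 11 (1998), 493--514.

\bibitem{BM} C. Bender and T. Marquardt, Stochastic calculus for convoluted
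L\'evy processes, {\it Bernoulli} 14 (2008), 499--518.

\bibitem{Dec} L. Decreusefond, Stochastic integration with respect to Volterra
processes, {\it Ann. Inst. H. Poincar\'e Probab. Statist.} 41 (2005), 123--149.

\bibitem{DMOP} G. Di Nunno, T. Meyer-Brandis, B. {\O}ksendal and F. Proske,
Malliavin calculus and anticipative It\^o formulae for L\'evy processes,
{\it Infin. Dimens. Anal. Quantum Probab. Relat. Top.} 8 (2005), 235--258.

\bibitem{GL} C. Geiss and E. Laukkarinen, Denseness of certain smooth L\'evy
functionals in $\DD_{1,2}$, {\it Probab. Math. Statist.} 31 (2011), 1--15.
Section numbers refer to arXiv:0805.4704.

\bibitem{LP} G. Last and M. Penrose, {\it Lectures on the Poisson Process},
Cambridge University Press, 2017.

\bibitem{Nul} D. Nualart, {\it The Malliavin Calculus and Related Topics},
2nd ed., Springer, 2006.

\bibitem{NP} D. Nualart and E. Pardoux, Stochastic calculus with anticipating
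integrands, {\it Probab. Theory Related Fields} 78 (1988), 535--581.

\bibitem{NV} D. Nualart and J. Vives, Anticipative calculus for the Poisson
process based on the Fock space, {\it S\'eminaire de Probabilit\'es XXIV},
Lecture Notes in Math. 1426, Springer, 1990, 154--165.

\bibitem{PSTU} G. Peccati, J. L. Sol\'e, M. S. Taqqu and F. Utzet, Stein's
method and normal approximation of Poisson functionals, {\it Ann. Probab.} 38
(2010), 443--478.

\bibitem{PT} G. Peccati and C. A. Tudor, Anticipating integrals and martingales
on the Poisson space, arXiv:math/0504244 (2005).

\bibitem{Pic} J. Picard, Formules de dualit\'e sur l'espace de Poisson,
{\it Ann. Inst. H. Poincar\'e Probab. Statist.} 32 (1996), 509--548.

\bibitem{SUV} J. L. Sol\'e, F. Utzet and J. Vives, Canonical L\'evy process and
Malliavin calculus, {\it Stochastic Process. Appl.} 117 (2007), 165--187.

\bibitem{Tr} T. Trauthwein, Quantitative CLTs on the Poisson space via Skorohod
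estimates and $p$-Poincar\'e inequalities, arXiv:2212.03782 (2022).

\bibitem{Viv} J. Vives, Malliavin calculus for L\'evy processes: a survey,
{\it Rend. Sem. Mat. Univ. Politec. Torino} 71 (2013), 261--272.

\bibitem{WZ} E. Wong and M. Zakai, On the convergence of ordinary integrals to
stochastic integrals, {\it Ann. Math. Statist.} 36 (1965), 1560--1564.

\end{thebibliography}

\end{document}
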